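\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\vel}{\mathrm{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
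\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}

\title[Bounded orbits of arbitrary flows]{Bounded orbits of arbitrary flows on homogeneous spaces and on their submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive three results about bounded orbits on a finite volume homogeneous space $X=G/\Gamma$ from one criterion.
\begin{enumerate}
\item[(i)] For every one-parameter subgroup $F$, the set of points with bounded $F$-orbit is hyperplane absolute winning if and only if it is thick. This removes the diagonalizability hypothesis from Wu's solution of the An--Guan--Kleinbock conjecture.
\item[(ii)] If $\Gamma$ is arithmetic and irreducible, this set is winning for every lacunary subset $F$ of $G$.
\item[(iii)] If $\Gamma$ is arithmetic, it is winning on every smooth submanifold along which the flow expands the rational parabolic vectors exponentially. For analytic submanifolds this condition is also necessary, except at a critical exponent. In particular, weighted badly approximable matrices are winning on smooth nondegenerate submanifolds.
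\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounded orbits on homogeneous spaces}
Fix a connected Lie group $G$ and a lattice $\Gamma<G$, and put $X=G/\Gamma$. (For disconnected $G$ one treats the components of $X$ separately.) To a subset $F\subseteq G$ we attach
\[
E_X(F):=\{x\in X: Fx\text{ is relatively compact}\}.
\]
A set is \textsl{thick} if it has full Hausdorff dimension in every nonempty open set. Being \textsl{hyperplane absolute winning} (HAW) is a stronger property, which survives countable intersections; see Section \ref{SS:game}.

Suppose first that $F=\{g_t=\exp(tY):t\in\RR\}$, and write $F^+=\{g_t:t\ge0\}$. Let $H$ be the expanding horospherical subgroup. It is the connected subgroup tangent to the generalized eigenspaces of $\ad Y$ whose eigenvalues have positive real part. We call $F$ \textsl{quasiunipotent} if all eigenvalues of $\ad Y$ are purely imaginary.

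By standard structure theory (see \cite[\S5]{KM96} or \cite[\S6]{Wu26b}), there are epimorphisms $\pi_i:G\to G_i$ onto center-free semisimple groups without compact factors such that $\Gamma_i=\pi_i(\Gamma)$ is an irreducible lattice and
\begin{equation}\label{E:factors}
X\longrightarrow\prod_i X_i,\qquad X_i=G_i/\Gamma_i,
\end{equation}
is a proper submersion. Following Kleinbock and Margulis, we consider the condition
\begin{itemize}
\item[(Q)] for every $i$, either $X_i$ is compact, or $\pi_i(F)$ is relatively compact, or $\pi_i(F)$ is not quasiunipotent.
\end{itemize}
The main earlier results are as follows.
\begin{enumerate}
\item[(i)] (Dani \cite{Dani85,Dani86}) Bounded orbits are winning for Schmidt's game in real rank one, and for the flows attached to badly approximable matrices.
\item[(ii)] (Kleinbock--Margulis \cite{KM96}) The set $E_X(F)$ is thick exactly when (Q) holds.
\item[(iii)] (An--Guan--Kleinbock \cite{AGK}) It is HAW for diagonalizable flows on $\SL_3(\RR)/\SL_3(\ZZ)$. These authors conjectured the same for all $\Ad$-diagonalizable flows on all $X$.
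\item[(iv)] (Wu \cite{Wu26b}) The conjecture is true. The proof builds on \cite{BNY21,Wu26a}.
\end{enumerate}
Every $\Ad$-diagonalizable flow satisfies (Q), but so do many others, such as the flow on $\SL_3(\RR)/\SL_3(\ZZ)$ generated by $Y=\diag(1,1,-2)+E_{12}$. For such flows the usual reduction from $X$ to $H$ fails, because the unipotent part separates points that differ in a neutral direction. Our first theorem decides the winning property for all flows.

\begin{theorem}\label{T:flows}
For any one-parameter subgroup $F$ of $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ satisfies \textup{(Q)};
\item[(ii)] $E_X(F)$ is HAW on $X$;
\item[(iii)] for every $x\in X$, the set $\{h\in H:hx\in E_X(F^+)\}$ is HAW on $H$.
\end{enumerate}
If they fail, then $E_X(F)$ has Hausdorff dimension at most $\dim X-1$.
\end{theorem}

\begin{corollary}
If each of countably many one-parameter subgroups $F_n$ has a thick set of bounded orbits, then $\bigcap_nE_X(F_n)$ is HAW, hence thick.
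\end{corollary}

Kleinbock and Neckrasov \cite{KN26} asked for which subsets $F\subseteq G$ the set $E_X(F)$ is thick, and proved thickness for quasi-rays in certain cones of diagonal elements. For semisimple $G$, put $|g|=\log\|\Ad g\|$. We call $F$ \textsl{lacunary} if there are a compact set $\Omega\subset G$ and a number $N$ such that each shell $\{g\in F:k\le|g|<k+1\}$ is covered by $N$ right translates of $\Omega$. Non-quasiunipotent one-parameter and cyclic subgroups are lacunary, since for them $\|\Ad g_t\|\asymp e^{\lambda t}t^j$ with $\lambda>0$ as $t\to+\infty$, and likewise as $t\to-\infty$. So is any sequence with $|g_{n+1}|\ge|g_n|+c$, where $c>0$.

\begin{theorem}\label{T:lacunary}
Let $\bG$ be a connected $\QQ$-simple semisimple group, $G=\bG(\RR)^0$, and $\Gamma<G$ an arithmetic lattice. Then $E_X(F)$ is HAW for every lacunary $F\subseteq G$.
\end{theorem}

For an analogous statement on tori, see \cite{BFK11}. When $X$ is noncompact, $N$ cannot be allowed to tend to infinity with $k$, however slowly. Indeed, $E_X(F)=\varnothing$ for $F=\bigcup_j\Omega_jg_j$ whenever the compact sets $\Omega_j$ exhaust $G$, and the $g_j$ may be taken as sparse as we wish.

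\subsection{Bounded orbits on submanifolds}\label{SS:sub}
The study of badly approximable points on submanifolds began with a question of Davenport. For weighted vectors the main results are these:
\begin{enumerate}
\item[(i)] full dimension on nondegenerate manifolds (Beresnevich \cite{Ber15}, L.~Yang \cite{LYang});
\item[(ii)] winning on nondegenerate planar curves and on suitable lines (An--Beresnevich--Velani \cite{ABV}), and on analytic nondegenerate curves (Beresnevich--Nesharim--Yang \cite{BNY22});
\item[(iii)] HAW on analytic nondegenerate manifolds, and on affine subspaces under an almost optimal Diophantine condition (Datta--Shao \cite{DS26}).
\end{enumerate}
On other homogeneous spaces, Khalil \cite{Khalil} obtained winning for curves tangent to certain copies of $\SL_2(\RR)$. We treat all flows and all arithmetic quotients at once.

Let $\bG$ be a connected semisimple $\QQ$-group, $G=\bG(\RR)^0$, and $\Gamma<G$ an arithmetic lattice. Fix a lattice $\fg_\ZZ\subset\fg_\QQ$ in the Lie algebra $\fg$ of $G$. For a rational subspace $W\subseteq\fg$, let $\xi_W\in\bigwedge^{\dim W}\fg$ be the wedge of a basis of $W\cap\fg_\ZZ$. The letter $P$ always denotes a proper parabolic $\QQ$-subgroup, and $\xi_P$ is the vector attached to its nilradical. The group $G$ acts on $\bigwedge\fg$ through $\Ad$.

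Let $U\subseteq\RR^a$ be open and $\phi:U\to G$ smooth. We say that \textsl{$F^+$ expands $\phi$} if for every compact $K\subset U$ there is $\delta>0$ such that, for all large $t$,
\begin{equation}\label{E:expand}
\sup_{\|y-z\|\le e^{-\delta t}}\|g_t\phi(y)\xi_P\|\ge e^{\delta t}\qquad\text{for all $z\in K$ and all $P$}.
\end{equation}
Put $E_\phi=\{z\in U:\phi(z)\Gamma\in E_X(F^+)\}$.

\begin{theorem}\label{T:sub}
Let $F$ be any one-parameter subgroup. If $F^+$ expands $\phi$, then $E_\phi$ is HAW on $U$.
\end{theorem}

Only parabolic subgroups enter the hypothesis, as in P.~Yang's criterion for non-escape of mass \cite{PYang}. Thus $\phi(U)\Gamma$ may lie in, or extremely close to, closed orbits of reductive subgroups. For analytic maps the hypothesis is sharp in the following sense.

\begin{corollary}\label{C:analytic}
Let $U$ be connected, $\phi$ real analytic, and $B\subset U$ a closed ball. Put
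\[
\mathcal M(t)=\inf_P\,\sup_{z\in B}\|g_t\phi(z)\xi_P\|,\qquad\theta=\liminf_{t\to+\infty}t^{-1}\log\mathcal M(t).
\]
If $\theta>0$, then $E_\phi$ is HAW on $U$. If $\inf_{t\ge0}\mathcal M(t)=0$, in particular if $\theta<0$, then $E_\phi$ is empty.
\end{corollary}

We do not classify the critical case $\theta=0$. One might hope that the necessary condition $\inf\mathcal M>0$ is sufficient. Appendix \ref{A:critical} disproves this, even for the classical diagonal flow on $\SL_3(\RR)/\SL_3(\ZZ)$.

Now let $\mathbf r\in\RR_{>0}^m$ and $\mathbf s\in\RR_{>0}^n$ have coordinate sums $1$. The set $\Bad(\mathbf r;\mathbf s)$ consists of the $m\times n$ matrices $\Theta$ for which
\[
\inf_{p\in\ZZ^m,\ q\in\ZZ^n\smallsetminus\{0\}}\ \max_i|(\Theta q-p)_i|^{1/r_i}\cdot\max_j|q_j|^{1/s_j}>0.
\]
Call a smooth map $\Theta:U\to\RR^{m\times n}$ \textsl{nondegenerate} if no nontrivial linear combination of $1$ and the minors of $\Theta$, of all sizes, vanishes to infinite order at a point of $U$. This is the condition of \cite{KMW}. For $\min(m,n)=1$ it is the usual nondegeneracy.

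\begin{corollary}\label{C:bad}
If $\Theta$ is smooth and nondegenerate, then $\Theta^{-1}(\Bad(\mathbf r;\mathbf s))$ is HAW on $U$ for all weights $\mathbf r,\mathbf s$.
\end{corollary}

This contains the theorem of \cite{Wu26a}. It also extends the result of \cite{DS26} on nondegenerate manifolds from vectors to matrices and from analytic to $C^\infty$ maps. Weakening analyticity is raised as a problem in \cite[\S4]{Zhao}.

\subsection{Organization of the paper and strategy of the proof}
From \cite{BNY21,BNY22,Wu26b} we take the reduction to fractal measures, and the idea of controlling auxiliary lattices along with the orbit. In those papers the auxiliary lattices come from extra diagonal actions adapted to the fastest direction of the flow. We use instead a family of norms on $\fg$ that penalize pairing with the velocity of the submanifold. Their short vectors detect the rational subspaces to which the velocity is close, in the spirit of linearization \cite{DM93,LMMS}.

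Sections \ref{S:pre} and \ref{S:rational} contain the analytic and algebraic tools. Section \ref{S:estimates} proves two estimates. The global one says that the speed transverse to a rational subspace of small covolume is close to one of boundedly many \textsl{critical scales}. The local one finds a point at which covolumes decrease slowly as one zooms in near a critical scale. It rests on an averaging inequality in the style of Eskin, Margulis and Mozes \cite{EMM}. In Section \ref{S:criterion} a maximum principle shows that nothing is lost between critical scales, and this gives the winning criterion. Section \ref{S:proofs} deduces the main theorems. The only result quoted from \cite{Wu26b} is the real rank one case of Theorem \ref{T:flows}, which involves only diagonalizable flows.

\section{Preliminaries}\label{S:pre}

We write $|B|$ for Lebesgue measure and $\|f\|_B=\sup_B\|f\|$. The successive minima of a lattice are $\lambda_1\le\lambda_2\le\cdots$. For the theorems of Minkowski and Mahler about them, see \cite{Cassels}.

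\subsection{The hyperplane absolute game}\label{SS:game}
The game with parameter $\beta\in(0,1/3)$ on an open set $U\subseteq\RR^a$ starts with Bob choosing a closed ball in $U$. Each time he has played a ball of radius $\rho$, Alice removes the $\beta\rho$-neighborhood of an affine hyperplane. Bob then answers with a closed ball of radius at least $\beta\rho$ in what remains. A set is \textsl{HAW on $U$} if, for every $\beta$, Alice can force the intersection of the balls to meet it. On manifolds one works in charts. The property is local, implies thickness, and is preserved by countable intersections and by preimages under submersions \cite{BFKRW,KW15}.

Call a nonzero compactly supported measure $\nu$ on $\RR^a$ \textsl{admissible} if it is Ahlfors regular and absolutely decaying. This means that there are $\alpha,\alpha'>0$ such that every small ball $B$ of radius $\rho$ centered in the support has $\nu(B)\asymp\rho^\alpha$, and the $\epsilon\rho$-neighborhood of any hyperplane meets $B$ in measure $\ll\epsilon^{\alpha'}\nu(B)$.

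\begin{theorem}[{\cite[Proposition 11]{BNY21}}]\label{T:BNY}
A Borel set $S\subseteq U$ that meets the support of every admissible measure supported in $U$ is HAW on $U$.
\end{theorem}

The cited statement is for $U=\RR^a$; apply it to $S\cup(\RR^a\smallsetminus U)$.

\begin{lemma}[{\cite[Proposition 7.3]{KLW}}, applied to the Veronese map]\label{L:KLW}
Let $\nu$ be admissible and $L\ge1$. Each point of the support has a neighborhood in which, for some $\gamma>0$,
\[
\nu\{z\in B:|p(z)|<\epsilon\|p\|_B\}\ll\epsilon^\gamma\nu(B)
\]
for all balls $B$ centered in the support, all $\epsilon>0$ and all polynomials $p$ of degree at most $L$.
\end{lemma}

\subsection{Tame maps and quantitative non-divergence}
Fix a ball $U_0\subset\RR^a$ and constants $\Lambda',C_0,C_1,\dots$. A smooth map $f$ from $U_0$ to a Euclidean space is \textsl{$T$-tame} if
\begin{equation}\label{E:tame}
\|f\|_{C^k(U_0)}\le C_ke^{\Lambda'T}\inf_{U_0}\|f\|\qquad\text{for all }k\ge0.
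\end{equation}
Put $L=\lceil2\Lambda'\rceil+1$. Let $T$ be large and let $B\subset U_0$ be a ball of radius $\rho\le e^{-T/2}$. The Taylor polynomial $p$ of degree $L$ at the center of $B$ satisfies
\[
\|f-p\|_B+\rho\|\nabla(f-p)\|_B\ll\rho^{L+1}e^{\Lambda'T}\inf\|f\|\le e^{-T}\inf\|f\|.
\]
In particular $\|f\|\asymp\|p\|$ at every point of $B$. So $f$ inherits the following properties of polynomials.
\begin{itemize}
\item[(T1)] If $B'\subseteq B$ is a ball of radius $\beta\rho$, then $\|f\|_{B'}\gg\beta^L\|f\|_B$.
\item[(T2)] $\|\nabla f\|_B\ll\rho^{-1}\|f\|_B$.
\item[(T3)] $|\{z\in B:\|f(z)\|<\epsilon\|f\|_B\}|\ll\epsilon^\gamma|B|$ for some $\gamma>0$. The same holds for $\nu$ on the balls of Lemma \ref{L:KLW}.
\item[(T4)] If $\|\nabla f\|\le c\rho^{-1}\|f\|$ on half of $B$, with $c$ small enough, then $\|f\|_B\le2\inf_B\|f\|$.
\end{itemize}
For (T4), apply the Remez inequality to $\nabla p$. It gives $\rho\|\nabla f\|_B\ll(c+e^{-T})\|f\|_B$.

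We say that an estimate holds \textsl{on most of $B$} if, for each fixed $\epsilon>0$, it holds outside a set of measure $\epsilon|B|$, with constants depending on $\epsilon$. By (T3), $\|f\|\asymp\|f\|_B$ on most of $B$. Hence an upper bound for $\|f\|$ on most of $B$ extends to all of $B$.

\begin{proposition}[{\cite[Theorem 2.2]{Kl08}}]\label{P:QND}
Let $h:U_0\to\SL_N(\RR)$. For each nonzero primitive subgroup $\Delta\le\ZZ^N$, with Pl\"ucker vector $\xi_\Delta$, suppose that $h\xi_\Delta$ is $T$-tame. Let $B$ have radius $e^{-T}$ with $3^NB\subset U_0$, and put $\varrho=\min_\Delta\|h\xi_\Delta\|_B^{1/\operatorname{rk}\Delta}\le1$. Then
\[
|\{z\in B:\lambda_1(h(z)\ZZ^N)<\epsilon\varrho\}|\ll\epsilon^\gamma|B|.
\]
\end{proposition}

The goodness hypothesis of the cited theorem is (T3). Combining the proposition with Minkowski's theorem, we get $\lambda_1(h(z)\ZZ^N)\asymp\varrho$ on most of $B$.

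\section{Rational Subspaces of the Lie Algebra}\label{S:rational}

Let $\bG,G,\Gamma$ be as in Section \ref{SS:sub}, and $d=\dim\fg$. After scaling, $\fg_\ZZ$ is closed under brackets, so the Killing form $\langle\cdot,\cdot\rangle$ is integral on it. The symbol $\perp$ always refers to this form. The norm on $\fg$ is the one making a fixed basis of $\fg_\ZZ$ orthonormal. A set of points $g\Gamma$ is relatively compact if and only if $\lambda_1(g\fg_\ZZ)$ is bounded below on it \cite[\S8]{Borel}. We write $Z\xi$ for the infinitesimal action of $Z\in\fg$ on $\xi\in\bigwedge\fg$, and
\[
\fs(W)=\{Z\in\fg:Z\xi_W=0\}.
\]

\subsection{Small subspaces}
Let $m\ge1$ and let $g\in G$ satisfy $\lambda_1(g\fg_\ZZ)\ge e^{-O(m)}$. In this subsection we write $|v|=\|gv\|$ and measure distances in this norm. A rational subspace $W$ is \textsl{small} (at $g$) if $|\xi_W|\le e^{O(m)}$.

\begin{lemma}\label{L:small}
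A small subspace is spanned by vectors $v\in\fg_\ZZ$ with $|v|\le e^{O(m)}$. If $W,W'$ are small, then so are $W\cap W'$, $W^\perp$, $[W,W']$, $\fs(W)$ and the normalizer of $W$. Moreover, for $Z\in\fg$:
\begin{enumerate}
\item[(a)] $\dist(Z,\fs(W))\le e^{O(m)}|Z\xi_W|$;
\item[(b)] $\dist(Z,W\cap W')\le e^{O(m)}(\dist(Z,W)+\dist(Z,W'))$;
\item[(c)] if $W$ is a semisimple subalgebra and $Z\in W$, then $|Z|$ is at most $e^{O(m)}$ times the operator norm of $\ad Z|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
All successive minima of $g\fg_\ZZ$ are $e^{O(m)}$. Use coordinates in a basis of $\fg_\ZZ$ that is reduced for $|\cdot|$. Then $|\cdot|$ differs from the standard norm by a factor $e^{O(m)}$. The structure constants and the entries of the Killing form are integers of size at most $e^{O(m)}$. By Cramer's rule, the small subspaces are exactly the kernels, or equivalently the images, of integer matrices with entries of size at most $e^{O(m)}$. This proves the first two assertions.

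The product of the nonzero singular values of an integer matrix is at least $1$. So for the matrices above each of them is at least $e^{-O(m)}$. For (a), apply this to $Z\mapsto Z\xi_W$. For (b), apply it to the pairings with bases of $W^\perp$ and $W'^\perp$. For (c), apply it to the brackets with a basis of $W$ together with the pairings with a basis of $W^\perp$.
\end{proof}

Recall that if $\fs\subseteq\fg$ is an algebraic subalgebra, then $\fs\cap\fs^\perp$ is the Lie algebra of the unipotent radical. When it vanishes, $\fs$ is reductive and its center acts semisimply on $\fg_\CC$.

\begin{lemma}\label{L:BT}
Suppose that $\fs(W)\cap\fs(W)^\perp\ne0$. Then there is $P$, depending only on $W$, such that $|\xi_P|\le e^{O(m)}$ whenever $W$ is small.
\end{lemma}

\begin{proof}
Put $\fu_0=\fs(W)\cap\fs(W)^\perp$. Given $\fu_j$, let $\fn_j$ be its normalizer and put $\fu_{j+1}=\fn_j\cap\fn_j^\perp\supseteq\fu_j$. After at most $d$ steps we reach a nonzero rational unipotent algebra that is the unipotent radical of its normalizer. By the theorem of Borel and Tits \cite[\S30.3]{Hum}, it is the nilradical of a proper parabolic subalgebra. It is small by Lemma \ref{L:small}.
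\end{proof}

\subsection{Deep points of the cusp}

\begin{lemma}\label{L:cusp}
Let $b$ be large and suppose that $\lambda_1(g\fg_\ZZ)<e^{-3^{d+1}b}$. Then there is $P$, with $\xi_P\in\bigwedge^k\fg_\ZZ$ say, such that $\|g\xi\|\gg e^b\|g\xi_P\|$ for every $\xi\in\bigwedge^k\fg_\ZZ$ not proportional to $\xi_P$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the minima of $g\fg_\ZZ$. For some $c\in\{b,3b,\dots,3^db\}$, no $|\log\lambda_i|$ lies in $(c,3c]$. Let $\fu\ne0$ and $\fp$ be spanned by the $v\in\fg_\ZZ$ with $\|gv\|\le e^{-3c}$ and with $\|gv\|\le e^c$, respectively. Since $\|g[v,w]\|\ll\|gv\|\|gw\|$, both are subalgebras. Integrality of the Killing form gives $\langle\fu,\fp\rangle=0$. Mahler's duality gives $\lambda_i\lambda_{d+1-i}\asymp1$, so $\dim\fu+\dim\fp=d$ and $\fp=\fu^\perp$.

The Killing form vanishes on $\fu\subseteq\fp$. By Cartan's criterion $\fu$ is solvable, so it lies in a Borel subalgebra $\fb$ of $\fg_\CC$. The vectors $v$ spanning $\fu$ are nilpotent, since $\ad v$ is an integer matrix whose eigenvalues have modulus less than $1$. Hence $\fu\subseteq[\fb,\fb]=\fb^\perp$, and $\fp_\CC\supseteq\fb$. So $\fp$ is a proper rational parabolic subalgebra with nilradical $\fu$. With $k=\dim\fu$ we have $\lambda_{k+1}\ge e^{2c}\lambda_k$. The claim follows by expanding $\xi$ in wedges of a reduced basis.
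\end{proof}

\section{The Global and Local Estimates}\label{S:estimates}

Fix an admissible measure $\nu$ with support $K$ and an open ball $U_0$ centered in $K$. Put $K_0=K\cap\frac12U_0$. Let $\psi_n:U_0\to G$ be smooth maps, and let $\cT_n\subset(0,\infty)$ be nonempty finite sets, the \textsl{critical scales}. Put $T_n=\min\cT_n$. Define $\omega_i=\psi_n^{-1}\partial_i\psi_n:U_0\to\fg$, so that $\partial_i(\psi_n\xi)=\psi_n(\omega_i\xi)$ for $\xi\in\bigwedge\fg$. Define also
\[
A_n(y):\fg\to\fg^a,\qquad v\mapsto\big([\psi_n(y)\omega_i(y),v]\big)_{i=1}^a.
\]
We assume the following for all large $n$ and all $z\in K_0$, where $B_*=B(z,e^{-T_n})$.
\begin{itemize}
\item[(H1)] For a fixed $\Lambda$ and all $k$, one has $\|\Ad\psi_n\|_{C^k(U_0)}\ll_ke^{\Lambda T_n}$. Also $\#\cT_n\ll1$, and each unit interval meets $O(1)$ of the sets $\cT_n$.
\item[(H2)] $\|\psi_n\xi_P\|_{B_*}\ge e^{T_n}$ for all $P$.
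\item[(H3)] One of the following holds:
\begin{itemize}
\item[(a)] on $B_*$, every singular value of $A_n$ exceeding $e^{T_n}$ has its logarithm within $O(1)$ of $\cT_n$;
\item[(b)] on $B_*$, the number $\log\max_i\|\psi_n\omega_i\|$ is within $O(1)$ of $\cT_n$, and $\|\psi_n\xi_W\|_{B_*}\ge e^{T_n}$ for all rational $W\ne0,\fg$.
\end{itemize}
\end{itemize}
By (H1), $T_n\to\infty$. We take $n$ large and drop it from the notation when it is fixed. Implied constants never depend on $n$ or $z$.

For $r\in[T,\infty]$ and $y\in U_0$, define a Euclidean norm on $\fg$ by
\[
N_{r,y}(v)^2=\|\psi(y)v\|^2+e^{-2r}\sum_i\langle v,\omega_i(y)\rangle^2.
\]
Let $f_r(W,y)$ be the covolume of $W\cap\fg_\ZZ$ for this norm, with $f_r(0,y)=1$. Thus $f_r\ge f_\infty$ and $f_\infty(W,y)=\|\psi(y)\xi_W\|$. The \textsl{transverse speed} of $W$ is
\[
\vel(W,y)=\max\Big\{e^T,\ \max_i\dist\big(\psi(y)\omega_i(y),\psi(y)W^\perp\big)\Big\}.
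\]
We have $(f_r/f_\infty)^2=\det(I+e^{-2r}\mathcal G)$, where $\mathcal G$ is the Gram matrix of the functionals $\langle\cdot,\omega_i\rangle$ on $(W,N_{\infty,y})$. Hence, for finite $r$,
\begin{equation}\label{E:speed}
\max\{1,e^{-r}\vel\}\ll f_r/f_\infty\ll\max\{1,e^{-r}\vel\}^a,
\end{equation}
and for all $r$,
\begin{equation}\label{E:mono}
\frac{f_r(W,y)}{f_\infty(W,y)}\le\frac{f_r(W',y)}{f_\infty(W',y)}\qquad\text{if }W\subseteq W'.
\end{equation}

The inverse of $\Ad\psi$ is its adjoint for the Killing form, so it obeys the bounds in (H1) too. Therefore $\psi\xi$ is $T$-tame for every nonzero $\xi\in\bigwedge\fg_\CC$ or $\xi\in\bigwedge\bigwedge^k\fg$. Likewise each $f_r(W,\cdot)$ is the norm of a $T$-tame map. The constants in \eqref{E:tame} are uniform. Shrinking $U_0$, we may assume that Lemma \ref{L:KLW} applies in it.

\subsection{The global estimate}

\begin{proposition}\label{P:global}
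There is $\delta_0>0$ such that the following hold for every $z\in K_0$.
\begin{enumerate}
\item[(i)] $\lambda_1(\psi\fg_\ZZ)\gg1$ on most of $B_*$. Hence $\|\psi\xi_W\|_{B_*}\gg1$ for all rational $W$.
\item[(ii)] If $1\le m\le\delta_0T$ and $\|\psi\xi_W\|_{B_*}\le e^m$, then $\dist(\log\vel(W,\cdot),\cT)=O(m)$ on most of $B_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\varrho_k\le1$ be the number in Proposition \ref{P:QND} for the lattice $\bigwedge^k\fg_\ZZ$. It suffices to show that $\varrho_1\gg1$. Choose $y\in B_*$ with $\lambda_1(\psi(y)\bigwedge^k\fg_\ZZ)\asymp\varrho_k$ for all $k$. If $\varrho_1$ is very small, Lemma \ref{L:cusp} applies to $\psi(y)$ with a large $b$ and gives $P$ and $k$.

Let $\Delta$ attain the minimum defining $\varrho_k$. The lattice $\psi(y)\Delta$ has covolume at most $\varrho_k^{\operatorname{rk}\Delta}$ and first minimum $\gg\varrho_k$, so all its minima are $\ll\varrho_k$. Vectors not proportional to $\xi_P$ have length $\gg e^b\varrho_k$ at $y$. Hence $\Delta=\ZZ\xi_P$. Then $\|\psi\xi_P\|_{B_*}=\varrho_k\le1$, contrary to (H2).

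(ii) Under (H3)(b) we must have $W=0$ or $W=\fg$, and the claim is clear. Assume (H3)(a), and put $\fs=\fs(W)$.

\textsl{Step 1: $\fs$ is reductive.} By (i), $W$ is small on most of $B_*$. If $\fs\cap\fs^\perp\ne0$, Lemma \ref{L:BT} gives $P$ with $\|\psi\xi_P\|\le e^{O(m)}$ on most of $B_*$, hence on all of it. This contradicts (H2) if $\delta_0$ is small.

So $\fs=\fz\oplus\fa\oplus\fb$, where
\[
\fz=\fs\cap[\fs,\fs]^\perp,\qquad\fa=[\fs,\fs]\cap W^\perp,\qquad\fb=[\fs,\fs]\cap\fa^\perp.
\]
Here $\fz$ is the center. Since $\fs$ preserves $W^\perp$, the spaces $\fa$ and $\fb$ are complementary ideals of the semisimple algebra $[\fs,\fs]$. The Killing form of $\fg$ is nondegenerate on each of the three summands.

We work at a point $y$ where (i) holds, and write $|v|=\|\psi(y)v\|$. All these subspaces are small there. By (T2), $|\omega_i\xi_W|\le e^{T+O(m)}$. So Lemma \ref{L:small}(a) gives
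\[
\omega_i=Z_i+V_i+V_i'+R_i,\qquad Z_i\in\fz,\quad V_i\in\fa,\quad V_i'\in\fb,\quad|R_i|\le e^{T+O(m)}.
\]

\textsl{Step 2: the central part is slow.} Let $\fg_\CC=\bigoplus\fg_\chi$ be the weight decomposition for $\fz$, and let $\zeta_\chi$ span the top exterior power of $\fg_\chi$. Then $[\fs,\fs]$ kills $\zeta_\chi$, and $Z_i\zeta_\chi=\dim\fg_\chi\cdot\chi(Z_i)\zeta_\chi$. By (T2) and (T3), $|\omega_i\zeta_\chi|\ll e^T|\zeta_\chi|$ on most of $B_*$. At such points $|\chi(Z_i)|\le e^{T+O(m)}$. For $v\in\fz$ we have $|\chi(v)|\ll|v|$, and so
\[
|\langle Z_i,v\rangle|=\Big|\sum_\chi\dim\fg_\chi\cdot\chi(Z_i)\chi(v)\Big|\le e^{T+O(m)}|v|.
\]
Lemma \ref{L:small}(b), applied to $\fz$ and $\fz^\perp$, gives $|Z_i|\le e^{T+O(m)}$.

\textsl{Step 3: the remaining speed is a singular value.} Put $M=\max_i|V_i'|$. We have $\fa\subseteq W^\perp$ and $\fb\cap W^\perp=0$. By Step 2 and Lemma \ref{L:small}(b),
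\[
\vel(W,y)=e^{O(m)}\max\{e^T,M\}.
\]
We are done unless $M$ exceeds $e^{T+Cm}$ for a large constant $C$. In that case consider the map $A':v\mapsto([\omega_i-R_i,v])_i$, with the norm $|\cdot|$. It respects the splitting $\fg=\fb\oplus\fb^\perp$, which is orthogonal up to a distortion $e^{O(m)}$ by Lemma \ref{L:small}(b). On $\fb$ it equals $v\mapsto([V_i',v])_i$, whose norm is $e^{O(m)}M$ by Lemma \ref{L:small}(c). Hence $A'$ has a singular value $e^{O(m)}M$. The singular values of $A'$ and $A_n(y)$ differ by $O(\max_i|R_i|)$. So $A_n(y)$ also has a singular value $e^{O(m)}M>e^T$, and (H3)(a) finishes the proof.
\end{proof}

\subsection{The local estimate}
A \textsl{test} is a triple $\tau=(n,r,\sigma)$, where $\sigma\ge0$ is an integer and $r$ is either $\infty$ or an integer $\ge T_n$. For a ball or a point $B$, put
\[
h_\tau(B)=\max_W\big(\sigma\dim W-\log\|f_r(W,\cdot)\|_B\big),
\]
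the maximum being over all rational subspaces. Taking $W=0$ shows that $h_\tau\ge0$. Clearly $h_\tau$ increases as $B$ shrinks. Write $\ell_n(q)=\dist(q,\cT_n)$ and $\ell_n(\infty)=0$.

\begin{proposition}\label{P:local}
For every $\eta>0$ there are $z\in K_0$ and $C_\eta>0$ with the following property. For every test with $n$ large and all $T_n\le q\le q'<\infty$,
\begin{multline*}
h_\tau(B(z,e^{-q'}))-h_\tau(B(z,e^{-q}))\\
\le\eta(q'-q)+O\big(\log[(2+\sigma)(2+\ell_n(r))(2+\ell_n(q))]\big)+C_\eta.
\end{multline*}
\end{proposition}

\begin{proof}
Let $\beta\in(0,1/2)$, to be chosen. Implied constants without a subscript do not depend on $\beta$.

\textsl{Step 1: one step on average.} Let $B\subset U_0$ be a ball centered in $K$, of radius $\rho\le e^{-T_n}$. Put
\[
\Phi_W(B)=\log\|f_r(W,\cdot)\|_B-\sigma\dim W+\kappa\dim W\,(d-\dim W),
\]
where $\kappa=L\log(1/\beta)+C$ and $C$ is a large constant. Let $\tilde h_\tau(B)=-\min_W\Phi_W(B)$, so that $\tilde h_\tau=h_\tau+O_\beta(1)$.

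At every point, covolumes satisfy $f_r(W\cap W')f_r(W+W')\le f_r(W)f_r(W')$. By (T3) the same holds for the suprema over $B$, up to a constant factor. If neither of $W,W'$ contains the other, then the strict concavity of $k(d-k)$ gives
\[
\Phi_W+\Phi_{W'}\ge\Phi_{W\cap W'}+\Phi_{W+W'}+2\kappa-O(1).
\]
Consequently the subspaces with $\Phi_W(B)<-\tilde h_\tau(B)+\kappa-C/2$ form a chain. There are at most $d+1$ of them.

Now let $B'=B(y,\beta\rho)\subset B$, where $y$ is random with law proportional to $\nu|_{\frac12B}$. For $W$ outside the chain, (T1) gives $\Phi_W(B')\ge-\tilde h_\tau(B)$. For each $W$, (T3) for $\nu$ gives
\[
\mathbb E\,\|f_r(W,\cdot)\|_{B'}^{-\gamma/2}\le\mathbb E\,f_r(W,y)^{-\gamma/2}\ll\|f_r(W,\cdot)\|_B^{-\gamma/2}.
\]
Summing over the chain, we obtain
\begin{equation}\label{E:onestep}
\mathbb E\,e^{\gamma\tilde h_\tau(B')/2}\le C_*\,e^{\gamma\tilde h_\tau(B)/2},
\end{equation}
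with $C_*\ge1$ independent of $\beta$.

\textsl{Step 2: all tests at once.} Fix a closed ball $B_0\subset\frac12U_0$ of radius $\rho_0$ centered in $K$, and put $\rho_j=\beta^j\rho_0$. If $n$ is large and $\rho_j\le e^{-T_n}$, set
\[
w_{\tau,j}=c\,\big[(2+\sigma)(2+\ell_n(r))(2+\ell_n(\log(1/\rho_j)))\big]^{-2}.
\]
Otherwise set $w_{\tau,j}=0$. Summing over $\sigma$, then $r$, then $n$, and using (H1), we may fix $c>0$ so that $\sum_\tau w_{\tau,j}\le1$ for all $j$.

We choose nested closed balls $B_j$ of radius $\rho_j$ centered in $K$ such that
\[
\Psi_j:=\sum_{i\le j}\sum_\tau w_{\tau,i}\,(2C_*)^{i-j}\,e^{\gamma(\tilde h_\tau(B_j)-\tilde h_\tau(B_i))/2}\le2.
\]
This is possible because $\Psi_0\le1$ and, for a random choice of $B_{j+1}$, \eqref{E:onestep} gives $\mathbb E\,\Psi_{j+1}\le\frac12\Psi_j+1$. Let $z\in K_0$ be the common point of the balls. Each term of $\Psi_j$ is at most $2$, so
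\[
\tilde h_\tau(B_j)-\tilde h_\tau(B_i)\le\frac2\gamma\Big((j-i)\log(2C_*)+\log\frac2{w_{\tau,i}}\Big).
\]

Take $i$ and $j$ minimal with $\rho_i\le e^{-q}$ and $\rho_j\le e^{-q'}$. By (T1), replacing $B_i$ and $B_j$ by $B(z,e^{-q})$ and $B(z,e^{-q'})$ costs $O_\beta(1)$. Also $j-i\le1+(q'-q)/\log(1/\beta)$. It remains to choose $\beta$ with $2\log(2C_*)\le\eta\gamma\log(1/\beta)$.
\end{proof}

\section{The Winning Criterion}\label{S:criterion}

\begin{theorem}\label{T:criterion}
Under \textup{(H1)--(H3)} there is $z\in K_0$ for which the sequence $\psi_n(z)\Gamma$ is bounded in $X$.
\end{theorem}

\subsection{Choice of parameters}
We shall choose a large constant $A$, then a small $\eta>0$, and then a large $m_0$. Constants implied in this section do not depend on them. Let $z$ be given by Proposition \ref{P:local}, and fix a large $n$. Write $B_q=B(z,e^{-q})$ and $B_\infty=\{z\}$, so that $B_*=B_T$. Abbreviate $h_{r,\sigma}(q)=h_{(n,r,\sigma)}(B_q)$.

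The \textsl{defect} of a test is
\[
D(r,\sigma)=h_{r,\sigma}(\infty)-h_{r,\sigma}(T)\ge0.
\]
By \eqref{E:tame} it is $O(T)$. So we may fix a test $(r,\sigma)$ that maximizes $D(r,\sigma)-\sigma/4-\sqrt{\ell(r)}$. Put $m=D(r,\sigma)$. Comparison with $(\infty,0)$ shows that the maximum is nonnegative. Hence
\begin{equation}\label{E:max}
\sigma\le4m,\qquad\ell(r)\le m^2,\qquad D(r',\sigma')\le m+\sigma'/4+\sqrt{\ell(r')}
\end{equation}
for all tests $(r',\sigma')$. In particular $D(\infty,0)\le m$. By Proposition \ref{P:global}(i),
\begin{equation}\label{E:thick}
f_\infty(W,z)\gg e^{-m}\qquad\text{for all rational }W.
\end{equation}
Applied to lines, this bounds $\lambda_1(\psi(z)\fg_\ZZ)$ from below. So it suffices to prove that $m\le m_0$. Suppose that $m>m_0$.

By \eqref{E:tame} with $k=1$, we have $h_{r,\sigma}(\infty)\le h_{r,\sigma}((\Lambda'+2)T)+\log2$. Proposition \ref{P:local} with $q=T$ now gives $m\le O(\eta T)+O(\log m)+C_\eta$. Since $m_0$ is large, $m=O(\eta T)$. So for small $\eta$ we may apply Proposition \ref{P:global}(ii) with $O(m)$ in place of $m$.

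\subsection{Short vectors lie in subspaces of small covolume}

\begin{lemma}\label{L:vertex}
Fix $c\ge1$. Let $r'$ be $\infty$ or an integer $\ge T$, with $\ell(r')\le m^2$. Then there is a rational subspace $W$ that contains every $v\in\fg_\ZZ$ with $N_{r',z}(v)\le e^{cm}$ and satisfies $\|f_{r'}(W,\cdot)\|_{B_*}\le e^{O_c(m)}$.
\end{lemma}

\begin{proof}
Let $\mu_1\le\dots\le\mu_d$ be the logarithms of the minima of $\fg_\ZZ$ for $N_{r',z}$. For one of the numbers $\sigma'=4^j\lceil100cm\rceil$, $0\le j\le d$, no $\mu_i$ lies in $[\sigma'/2,3\sigma'/2]$. Let $W$ be spanned by the lattice vectors of norm at most $e^{\sigma'}$.

For a rational subspace $W'$ put $\Sigma(W')=\sigma'\dim W'-\log f_{r'}(W',z)$. By Minkowski's second theorem, $\Sigma(W')=\sum_i(\sigma'-\mu_i')+O(1)$, where the $\mu_i'\ge\mu_i$ are the logarithmic minima of $W'\cap\fg_\ZZ$. If $W'\ne W$ has the same dimension $k$ as $W$, then $\mu_k'\ge\mu_{k+1}$. In all cases the gap gives
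\[
\Sigma(W')\le\Sigma(W)-\sigma'/2+O(1)\qquad\text{for }W'\ne W.
\]
Now let $W'$ attain the maximum in $h_{r',\sigma'}(T)$. By \eqref{E:max},
\[
\Sigma(W')\ge h_{r',\sigma'}(T)\ge\Sigma(W)-2m-\sigma'/4.
\]
Hence $W'=W$. Since $h_{r',\sigma'}(T)\ge0$, we get $\|f_{r'}(W,\cdot)\|_{B_*}\le e^{d\sigma'}$.
\end{proof}

\subsection{No loss between critical scales}

\begin{lemma}\label{L:noloss}
Let $T'<T''$ be consecutive elements of $\cT\cup\{\infty\}$ with $T''-T'>2Am+1$. Put $q=\lfloor T''-Am\rfloor$, with $q=\infty$ if $T''=\infty$. If $A$ is large enough, then
\[
h_{r,\sigma}(q)\le h_{r,\sigma}(T'+Am)+\log2.
\]
\end{lemma}

\begin{proof}
Let $W_0$ attain the maximum in $h_{r,\sigma}(q)\ge0$, and put $\xi=\xi_{W_0}$ and $\fs=\fs(W_0)$. By \eqref{E:max},
\begin{equation}\label{E:W0}
\|\psi\xi\|_{B_q}\le\|f_r(W_0,\cdot)\|_{B_q}\le e^{4dm}.
\end{equation}
We show that a bound of this form holds on the much larger ball $B=B_{T'+Am/2}$.

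\textsl{Step 1: a subspace containing $\fs^\perp$.} By \eqref{E:thick}, Lemma \ref{L:small} applies at $\psi(z)$. So $\fs^\perp$ is spanned by lattice vectors $v$ with $\|\psi(z)v\|\le e^{O(m)}$. If $q$ is finite, then (T2) and Lemma \ref{L:small}(a) show that $\psi\omega_i$ is within $e^{q+O(m)}$ of $\psi\fs$ at $z$. Therefore $|\langle v,\omega_i(z)\rangle|\le e^{q+O(m)}$. For finite or infinite $q$ we thus have $N_{q,z}(v)\le e^{O(m)}$.

Since $\ell(q)\le Am+1\le m^2$, Lemma \ref{L:vertex} gives a rational $W$ with
\[
W^\perp\subseteq\fs,\qquad\|f_q(W,\cdot)\|_{B_*}\le e^{O(m)}.
\]

\textsl{Step 2: its speed drops to the lower scale.} On most of $B_*$ we have $f_\infty(W,\cdot)\gg1$, by Proposition \ref{P:global}(i). There $\log\vel(W,\cdot)\le q+O(m)$, by \eqref{E:speed}. By Proposition \ref{P:global}(ii), on most of $B_*$ the number $\log\vel(W,\cdot)$ is also within $O(m)$ of a critical scale. For large $A$ this scale is less than $T''$, so it is at most $T'$. By \eqref{E:speed} again, $f_{T'}(W,\cdot)\le e^{O(m)}$ on most of $B_*$. Hence this bound holds on all of $B_*$.

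\textsl{Step 3: $\xi$ stays short on $B$.} On most of $B$ we have $f_\infty(W,\cdot)\gg f_\infty(W,z)\gg e^{-m}$. There $\vel(W,\cdot)\le e^{T'+O(m)}$, by Step 2 and \eqref{E:speed}. Since $W^\perp$ kills $\xi$, at these points
\[
\|\partial_i(\psi\xi)\|\ll\vel(W,\cdot)\,\|\psi\xi\|\le e^{T'+O(m)}\|\psi\xi\|.
\]
For large $A$, (T4) and \eqref{E:W0} give $\|\psi\xi\|_B\le2e^{4dm}$.

\textsl{Step 4: so does the auxiliary covolume.} By \eqref{E:thick}, \eqref{E:W0} and Minkowski's theorem, $W_0$ is spanned by lattice vectors with $N_{r,z}(v)\le e^{O(m)}$. Lemma \ref{L:vertex} gives $W_1\supseteq W_0$ with $\|f_r(W_1,\cdot)\|_{B_*}\le e^{O(m)}$. On most of $B$ we have $f_\infty(W_1,\cdot)\gg e^{-m}$. There $f_r(W_0,\cdot)\le e^{O(m)}$, by \eqref{E:mono} and Step 3. Hence $\|f_r(W_0,\cdot)\|_B\le e^{O(m)}$.

Finally, apply (T2) on $B$. On $B_{T'+Am}$ the function $f_r(W_0,\cdot)$ varies by at most $e^{-Am/2+O(m)}$. For large $A$ this is less than $f_r(W_0,z)$, by \eqref{E:thick}. So
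\[
\|f_r(W_0,\cdot)\|_{B_{T'+Am}}\le2f_r(W_0,z)\le2\|f_r(W_0,\cdot)\|_{B_q},
\]
which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T:criterion}}
Fix $A$ as in Lemma \ref{L:noloss}. The range $[T,\infty]$ is a union of $O(1)$ intervals of two kinds. The first kind are the intervals $[T'+Am,q]$ of that lemma, on which $h_{r,\sigma}$ grows by at most $\log2$. The second kind have length $O(Am)$ and lie within $O(Am)$ of $\cT$. On these we use Proposition \ref{P:local} and \eqref{E:max}. Adding up,
\[
m=h_{r,\sigma}(\infty)-h_{r,\sigma}(T)\le O(\eta Am)+O(\log(Am))+O(C_\eta+1).
\]
Choose $\eta$ so that the first term is at most $m/2$. For large $m_0$ the inequality contradicts $m>m_0$.\qed

\section{Proofs of Main Theorems}\label{S:proofs}

We use the following observation several times.

\begin{lemma}\label{L:flat}
Let $\mathcal F$ be a compact family in $C^\infty(U,\RR^N)$ and let $K\subset U$ be compact. If no member of $\mathcal F$ vanishes to infinite order at a point of $K$, then there is $l$ such that $\|f\|_{B(z,\rho)}\gg\rho^l$ for all $f\in\mathcal F$, $z\in K$ and small $\rho$.
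\end{lemma}

\begin{proof}
By compactness there is $l$ such that the $l$-jets of the members of $\mathcal F$ are bounded away from zero on $K$. The Taylor polynomial of degree $l$ then has supremum $\gg\rho^l$ on $B(z,\rho)$, while the remainder is $O(\rho^{l+1})$.
\end{proof}

For a flow on a semisimple group, let $Y=Y_e+Y_h+Y_u$ be the decomposition into commuting elliptic, hyperbolic and nilpotent parts. In any representation, let $\pi_+$ be the projection onto the positive eigenspaces of $Y_h$ along the others. For some $\mu>0$,
\begin{equation}\label{E:plus}
\|g_tv\|\gg e^{\mu t}\|\pi_+v\|\qquad(t\ge0).
\end{equation}

\subsection{Proof of Theorem \ref{T:sub} on submanifolds}
The set $E_\phi$ is $F_\sigma$. By Theorem \ref{T:BNY}, it suffices to find a point of $E_\phi$ in the support $K\subset U$ of a given admissible measure. We apply Theorem \ref{T:criterion} to $\psi_n=g_n\phi$.

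Here $\psi_n\omega_i=\Ad(g_n)(\partial_i\phi\cdot\phi^{-1})$. Removing the elliptic part of $g_n$ changes the singular values of $A_n$ by bounded factors. After this, for each $k$,
\[
\bigwedge\nolimits^kA_n(y)=\sum_{(\lambda,j)}e^{\lambda n}n^j\,c_{k,\lambda,j}(y).
\]
The sum is finite, each $\lambda$ is real, and the coefficients are smooth.

By shrinking finitely many times, choose a ball $U_0$ centered in $K$, with closure in $U$, on which each coefficient either is bounded away from zero or vanishes on $K\cap U_0$. A smooth function vanishing on $K\cap U_0$ has zero gradient there. Otherwise $K$ would lie, in a small ball of radius $\rho$, within $O(\rho^2)$ of a hyperplane, contrary to absolute decay. By induction it vanishes to infinite order there. So for any fixed $\delta>0$, the coefficients of the second kind are $O(e^{-Nn})$ on $B(z,e^{-\delta n})$ for every $N$, uniformly in $z\in K_0$.

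On these balls, for large $n$, the norm $\|\bigwedge^kA_n\|$ is therefore either less than $1$ or comparable to a fixed function $e^{\lambda_kn}n^{j_k}$. The $k$th singular value is $\|\bigwedge^kA_n\|/\|\bigwedge^{k-1}A_n\|$. If it exceeds $1$, then both norms are at least $1$. It is then comparable to $e^{\lambda n}n^j$, with $(\lambda,j)$ in a finite set $\mathcal E$ that does not depend on $\delta$.

Choose $\delta$ smaller than all positive $\lambda$ occurring in $\mathcal E$, and such that \eqref{E:expand} holds on $K$. Put
\[
\cT_n=\{\delta n\}\cup\{\lambda n+j\log n:(\lambda,j)\in\mathcal E,\ \lambda>0\}.
\]
Then (H1), (H2) and (H3)(a) hold with $T_n=\delta n$. Theorem \ref{T:criterion} gives $z\in K$ such that $g_n\phi(z)\Gamma$ is bounded. Thus $z\in E_\phi$.\qed

\begin{proof}[Proof of Corollary \ref{C:analytic}]
The coordinates of all the maps $g_t\phi\,\xi_P$ lie in one finite-dimensional space of analytic functions on $U$. Apply Lemma \ref{L:flat} to its unit sphere for $\|\cdot\|_B$. We get $\|g_t\phi\xi_P\|_{B(z,\rho)}\gg\rho^l\mathcal M(t)$, locally uniformly in $z$. So $\theta>0$ implies \eqref{E:expand} for small $\delta$.

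For fixed $z$ we also have $\|g_t\phi(z)\xi_P\|\ll\|g_t\phi\xi_P\|_B$. If $\inf\mathcal M=0$, Minkowski's theorem gives $\inf_t\lambda_1(g_t\phi(z)\fg_\ZZ)=0$, so $z\notin E_\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:bad}]
Take $\bG=\SL_{m+n}$, $\Gamma=\SL_{m+n}(\ZZ)$ and
\[
g_t=\diag(e^{r_1t},\dots,e^{r_mt},e^{-s_1t},\dots,e^{-s_nt}),\qquad u_\Theta=\begin{pmatrix}I_m&\Theta\\0&I_n\end{pmatrix}.
\]
By \cite[Theorem 2.5]{Kl98}, $\Theta\in\Bad(\mathbf r;\mathbf s)$ if and only if $F^+u_\Theta\Gamma$ is bounded.

If $P$ stabilizes a rational flag with primitive Pl\"ucker vectors $v_i$, then
\begin{equation}\label{E:flag}
\|g\xi_P\|\asymp\prod_i\|gv_i\|^{c_i}\qquad(g\in G),
\end{equation}
with positive integers $c_i$ depending only on the type of the flag. Indeed, $\Gamma$ is transitive on rational flags of each type, and for the standard flag this follows from the Iwasawa decomposition.

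Let $v$ be the Pl\"ucker vector of any real subspace $V$ of dimension $0<k<m+n$. For a generic matrix $\Theta$, the projection of $u_\Theta V$ to the first $m$ coordinates has rank $\min(k,m)$. So $u_\Theta v$ has a nonzero coordinate $e_I$ with $I\subseteq\{1,\dots,m\}$ or $I\supseteq\{1,\dots,m\}$. Such a coordinate has positive weight. The coordinates of $u_\Theta v$ are linear combinations of $1$ and the minors of $\Theta$. By nondegeneracy, $z\mapsto\pi_+(u_{\Theta(z)}v)$ vanishes to infinite order nowhere.

The same is then true of $\prod_i\|\pi_+(u_{\Theta(z)}v_i)\|^{2c_i}$ for any real flag. Apply Lemma \ref{L:flat} to these products, with the $v_i$ of unit length. Primitive integer vectors have length at least $1$, so \eqref{E:plus} and \eqref{E:flag} give \eqref{E:expand}. Now use Theorem \ref{T:sub}.
\end{proof}

\subsection{Proof of Theorem \ref{T:lacunary} on lacunary sets}
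We may replace $F$ by a sequence $(g_n)$ such that each unit interval contains $|g_n|$ for $O(1)$ indices $n$. Let $\phi:U\to G$ be an analytic chart with connected domain. We claim that there are $l,\mu'>0$ such that, locally uniformly in $z$ and for small $\rho$,
\begin{equation}\label{E:allW}
\|g\phi\xi_W\|_{B(z,\rho)}\gg\rho^le^{\mu'|g|}\qquad\text{for all $g\in G$ and all rational $W\ne0,\fg$}.
\end{equation}
The use of Liouville's inequality below is taken from \cite[\S4.1]{Wu26b}.

Decompose $\bigwedge\fg$ into irreducible $G$-modules $E$. For nonzero $S\in\operatorname{End}E$ and nonzero $v\in E$, the analytic map $S\phi v$ is not identically zero. By Lemma \ref{L:flat},
\[
\|g\phi v\|_{B(z,\rho)}\gg\rho^l\,\|g|_E\|\,\|v\|\qquad(v\in E).
\]
We always have $\|g|_E\|\ge1$. Let $\fg_j$ be a simple ideal of $\fg$ on which $\Ad g$ has the largest norm. If $\fg_j$ acts nontrivially on $E$, then $\|g|_E\|\gg e^{\mu|g|}$ for a fixed $\mu>0$. This follows from the Cartan decomposition, because a nonzero dominant weight of a simple factor is bounded below by a multiple of the norm on its closed Weyl chamber.

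Let $\xi'$ be the component of $\xi_W$ in the sum of the modules on which $\fg_j$ acts nontrivially. The largest ideal of $\fg$ inside $\fs(W)$ is rational, and it is proper because $W$ is not an ideal. So it is zero, and $\xi'\ne0$. The projection $\xi_W\mapsto\xi'$ has algebraic entries. Liouville's inequality gives $\|\xi'\|\gg\|\xi_W\|^{-C}$ for a fixed $C$. Hence the left side of \eqref{E:allW} is
\[
\gg\rho^l\max\{\|\xi_W\|,\ e^{\mu|g|}\|\xi_W\|^{-C}\}\ge\rho^le^{\mu|g|/(C+1)},
\]
as claimed.

Given an admissible measure supported in $U$, put $\psi_n=g_n\phi$ and $\cT_n=\{\delta|g_n|,|g_n|\}$, with $\delta$ small. The vectors $\partial_i\phi\cdot\phi^{-1}$ form a basis of $\fg$, so $\max_i\|\psi_n\omega_i\|\asymp e^{|g_n|}$. Together with \eqref{E:allW}, this gives (H1), (H2) and (H3)(b). Theorems \ref{T:criterion} and \ref{T:BNY} show that $E_X(F)$ is HAW in the chart.\qed

\subsection{Proof of Theorem \ref{T:flows} on arbitrary flows}
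Suppose that (Q) fails for the index $i$. Then $\pi_i(g_t)$ is the product of a bounded flow and a nontrivial unipotent flow. The latter is ergodic on the noncompact space $X_i$ by Moore's theorem. By Ratner's theorem and the description of the singular set \cite{Ratner,DM93}, its forward orbits are equidistributed outside a countable union of proper analytic submanifolds. This gives the dimension bound and rules out (ii). It also rules out (iii), because $\pi_i(H)$ is trivial and some point of $X_i$ has an unbounded forward orbit.

Now assume (Q). The map \eqref{E:factors} is a proper submersion, and $\pi_i$ maps $H$ submersively onto the expanding horospherical subgroup of $\pi_i(F)$. So it suffices to prove (ii) and (iii) on each factor. We may thus assume that $G$ is semisimple, center-free and without compact factors, that $\Gamma$ is irreducible and not cocompact, and that $Y_h\ne0$.

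If $G$ has real rank one, then the centralizer of $Y_h$ contains no nonzero nilpotent element. So $F$ is $\Ad$-diagonalizable. For such flows, (ii) and (iii) are \cite[Theorems 1.2 and 1.4]{Wu26b}, whose rank one case rests on \cite{Dani86}.

Otherwise, by Margulis' arithmeticity theorem \cite[Chapter 6]{Zimmer}, we are in the setting of Theorem \ref{T:lacunary}. Since $F$ is lacunary, (ii) follows.

For (iii), let $x=g\Gamma$ and put $\phi(z)=\exp(z)g$ for $z\in\operatorname{Lie}H$. We claim that the analytic map $z\mapsto\pi_+(\exp(z)\xi)$ is not identically zero for any $\xi\in G\xi_P$. Suppose it is, so that $H\xi\subseteq\ker\pi_+$. The connected subgroup $Q$ tangent to the nonpositive eigenspaces of $\ad Y_h$ preserves $\ker\pi_+$, and $QH$ has nonempty interior. So the span of $G\xi$ lies in $\ker\pi_+$. On this span $Y_h$ has trace zero and no positive eigenvalue, so it acts trivially. Hence a nonzero ideal of $\fg$ kills $\xi_P$ and lies in $\operatorname{Lie}P$. But the largest ideal in $\operatorname{Lie}P$ is rational and proper, hence zero. This proves the claim.

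The unit vectors in the directions of the orbits $G\xi_P$ form a compact set, and $\|g\xi_P\|\gg1$. So Lemma \ref{L:flat} and \eqref{E:plus} show that $F^+$ expands $\phi$. Theorem \ref{T:sub} gives (iii).\qed

\appendix
\section{The Critical Case}\label{A:critical}

Polynomial growth of $\mathcal M$ is not enough in Corollary \ref{C:analytic}. On $\SL_2(\RR)/\SL_2(\ZZ)$, let $g_t$ be the upper unipotent flow and $\phi$ the lower one. Then $\mathcal M(t)\asymp t^2$ for $t\ge1$, while $E_\phi=\QQ$. For diagonal flows we have the following example.

\begin{proposition}
Let $g_t=\diag(e^t,e^{-t/2},e^{-t/2})$ act on $\SL_3(\RR)/\SL_3(\ZZ)$. There is $(\alpha,\beta)\in\RR^2$ such that the line $\phi(z)=u_{(z,\alpha z+\beta)}$ has $\inf_{t\ge0}\mathcal M(t)>0$ and $E_\phi=\varnothing$.
\end{proposition}

\begin{proof}
Put $c=1/100$. Let $S$ be the set of $y\in[0,1]^2$ such that
\begin{equation}\label{E:S}
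\|qy-p\|\ge cq^{-2}\qquad\text{for all }q\ge1,\ p\in\ZZ^2.
\end{equation}
It is compact and has positive area. Let $S_0\subseteq S$ be the support of Lebesgue measure restricted to $S$. Given $Q$ and a nonempty open subset $I$ of the annulus $\{2c<\|w\|<3c\}$, consider the open set of $y$ such that $q^2(qy-p)\in I$ for some $q\ge Q$ and some $p$. We show that it is dense in $S_0$.

Almost every $y\in S_0$ is interior to the square, satisfies \eqref{E:S} strictly, and has $\|qy-p\|\ge q^{-2/3}$ for all large $q$. Fix such a $y$. By Dirichlet's theorem there is a reduced $x=p_0/q_0$, with $q_0$ arbitrarily large, such that $\|y-x\|\le2q_0^{-3/2}$. We check \eqref{E:S} for $y'\in x+q_0^{-3}I$.
\begin{itemize}
\item If $q\le q_0^{3/4}$, it follows from $\|qy'-p\|\ge\|qy-p\|-3qq_0^{-3/2}$, once $q_0$ is large.
\item If $p/q=x$, then $\|qy'-p\|\ge2cqq_0^{-3}\ge cq^{-2}$.
\item If $q_0^{3/4}<q\le q_0^2$ and $p/q\ne x$, then $\|qy'-p\|\ge q_0^{-1}-3cq_0^{-1}\ge cq^{-2}$.
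\item The $y'$ violating it for some $q>q_0^2$ have area $\ll\sum_{q>q_0^2}(1+qq_0^{-3})^2q^{-6}\ll q_0^{-10}$.
\end{itemize}
The set $x+q_0^{-3}I$ has area $|I|q_0^{-6}$. So for large $q_0$ it meets $S$ in positive measure, and hence meets $S_0$. This proves density.

By Baire's theorem there is $y=(\alpha,\beta)\in S$ for which the vectors $q^2(qy-p)$ accumulate at every point of the annulus as $q\to\infty$. Given $z$, choose a point of the annulus orthogonal to $(z,1)$. Along a sequence we get
\[
q(\alpha z+\beta)-p_1z-p_2=o(q^{-2}),\qquad|p_1|\ll q.
\]
So $(z,\alpha z+\beta)$ is not badly approximable, and $E_\phi=\varnothing$.

It remains to bound $\mathcal M$. For a nonzero $v=(k_0,k_1,k_2)\in\ZZ^3$,
\[
\|g_t\phi v\|_B\gg\max\{e^t|k_1+k_2\alpha|,\ e^t|k_0+k_2\beta|,\ e^{-t/2}|k_2|\}.
\]
This is at least $e^t$ if $k_2=0$. Otherwise, by \eqref{E:S}, it is $\gg\max\{e^t|k_2|^{-2},e^{-t/2}|k_2|\}\ge1$. For a nonzero $v=\sum_{i<j}k_{ij}e_i\wedge e_j\in\bigwedge^2\ZZ^3$, two coordinates of $g_t\phi v$ are
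\[
e^{t/2}(k_{02}+zk_{12})\qquad\text{and}\qquad e^{t/2}(k_{01}-(\alpha z+\beta)k_{12}).
\]
So $\|g_t\phi v\|_B\gg e^{t/2}$. For polynomials of bounded degree, the supremum of a product is comparable to the product of the suprema. Hence \eqref{E:flag} gives $\mathcal M(t)\gg1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} J.~An, V.~Beresnevich, S.~Velani, \textsl{Badly approximable points on planar curves and winning}, Adv. Math. {\bf 324} (2018), 148--202.

\bibitem{AGK} J.~An, L.~Guan, D.~Kleinbock, \textsl{Bounded orbits of diagonalizable flows on $\SL_3(\RR)/\SL_3(\ZZ)$}, Int. Math. Res. Not. (2015), 13623--13652.

\bibitem{Ber15} V.~Beresnevich, \textsl{Badly approximable points on manifolds}, Invent. Math. {\bf 202} (2015), 1199--1240.

\bibitem{BNY21} V.~Beresnevich, E.~Nesharim, L.~Yang, \textsl{$\Bad(\mathbf w)$ is hyperplane absolute winning}, Geom. Funct. Anal. {\bf 31} (2021), 1--33.

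\bibitem{BNY22} \bysame, \textsl{Winning property of badly approximable points on curves}, Duke Math. J. {\bf 171} (2022), 2841--2880.

\bibitem{Borel} A.~Borel, \textsl{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem{BFK11} R.~Broderick, L.~Fishman, D.~Kleinbock, \textsl{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems {\bf 31} (2011), 1095--1107.

\bibitem{BFKRW} R.~Broderick, L.~Fishman, D.~Kleinbock, A.~Reich, B.~Weiss, \textsl{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. {\bf 153} (2012), 319--339.

\bibitem{Cassels} J.~W.~S.~Cassels, \textsl{An introduction to the geometry of numbers}, Springer, 1997.

\bibitem{Dani85} S.~G.~Dani, \textsl{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. {\bf 359} (1985), 55--89.

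\bibitem{Dani86} \bysame, \textsl{Bounded orbits of flows on homogeneous spaces}, Comment. Math. Helv. {\bf 61} (1986), 636--660.

\bibitem{DM93} S.~G.~Dani, G.~A.~Margulis, \textsl{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. {\bf 16} (1993), 91--137.

\bibitem{DS26} S.~Datta, L.~Shao, \textsl{Hyperplane winning for bad in manifolds}, arXiv:2610.12037.

\bibitem{EMM} A.~Eskin, G.~Margulis, S.~Mozes, \textsl{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. {\bf 147} (1998), 93--141.

\bibitem{Hum} J.~E.~Humphreys, \textsl{Linear algebraic groups}, Springer, 1975.

\bibitem{Khalil} O.~Khalil, \textsl{Bounded and divergent trajectories and expanding curves on homogeneous spaces}, arXiv:1806.06832.

\bibitem{Kl98} D.~Kleinbock, \textsl{Flows on homogeneous spaces and Diophantine properties of matrices}, Duke Math. J. {\bf 95} (1998), 107--124.

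\bibitem{Kl08} \bysame, \textsl{An extension of quantitative nondivergence and applications to Diophantine exponents}, Trans. Amer. Math. Soc. {\bf 360} (2008), 6497--6523.

\bibitem{KLW} D.~Kleinbock, E.~Lindenstrauss, B.~Weiss, \textsl{On fractal measures and Diophantine approximation}, Selecta Math. {\bf 10} (2004), 479--523.

\bibitem{KM96} D.~Kleinbock, G.~A.~Margulis, \textsl{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 {\bf 171} (1996), 141--172.

\bibitem{KMW} D.~Kleinbock, G.~A.~Margulis, J.~Wang, \textsl{Metric Diophantine approximation for systems of linear forms via dynamics}, Int. J. Number Theory {\bf 6} (2010), 1139--1168.

\bibitem{KN26} D.~Kleinbock, V.~Neckrasov, \textsl{Bounded trajectories of quasi-rays on homogeneous spaces and Diophantine approximation with weight functions}, arXiv:2607.17021.

\bibitem{KW15} D.~Kleinbock, B.~Weiss, \textsl{Values of binary quadratic forms at integer points and Schmidt games}, Contemp. Math. {\bf 631} (2015), 77--92.

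\bibitem{LMMS} E.~Lindenstrauss, G.~Margulis, A.~Mohammadi, N.~Shah, \textsl{Quantitative behavior of unipotent flows and an effective avoidance principle}, J. Anal. Math. {\bf 153} (2024), 1--61.

\bibitem{Ratner} M.~Ratner, \textsl{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. {\bf 63} (1991), 235--280.

\bibitem{Wu26a} C.~Wu, \textsl{$\Bad(\mathbf r;\mathbf s)$ is hyperplane absolute winning}, arXiv:2609.22016.

\bibitem{Wu26b} \bysame, \textsl{Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces}, arXiv:2610.24979.

\bibitem{LYang} L.~Yang, \textsl{Badly approximable points on manifolds and unipotent orbits in homogeneous spaces}, Geom. Funct. Anal. {\bf 29} (2019), 1194--1234.

\bibitem{PYang} P.~Yang, \textsl{Equidistribution of expanding translates of curves and Diophantine approximation on matrices}, Invent. Math. {\bf 220} (2020), 909--948.

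\bibitem{Zhao} Z.~C.~Zhao, \textsl{Non-degeneracy and fibering with applications to Diophantine approximation}, arXiv:2610.10799.

\bibitem{Zimmer} R.~J.~Zimmer, \textsl{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}
\end{document}
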